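\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Supercongruences for cusp forms expanded in a modular unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beukers showed in 1987 that the Hecke relations of a cusp form $f$ survive modulo $p^r$ when $f\,dq/q$ is expanded in another local parameter $t$. For the newform of weight $4$ and level $6$, and the modular unit $t$ attached to Ap\'ery's numbers, Au recently conjectured that they survive modulo $p^{2r}$.

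We prove this conjecture. It follows from a formula for the error term in Beukers' congruence, which applies to every modular unit and every weight $k\ge3$, on congruence and non-congruence subgroups alike. At ordinary primes the error is governed by a second cusp form, and a symmetry that inverts $t$ can force this form to vanish. We also obtain an infinite family of three-term supercongruences from the Fermat curves, and longer congruences that hold for all cusp forms modulo $p^{(k-1)r}$, up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Beukers \cite{B2} interpreted Ap\'ery's numbers $A_n=\sum_{j}\binom nj^2\binom{n+j}j^2$ as the coefficients of a weight two modular form expanded in powers of the modular unit
\begin{equation}\label{eq:t}
t=\left(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\right)^{12}=q-12q^2+\cdots,\qquad q=e^{2\pi i\tau}.
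\end{equation}
He also showed how to carry congruences between Fourier coefficients over to such expansions. For a power series $h$, let $u_n(h)$ be the constant term of $t^{-n}h$, so that
$$h\,\frac{dq}{q}=\sum_{n\ge0}u_n(h)\,t^n\frac{dt}{t}.$$
We put $u_\nu(h)=0$ when $\nu$ is not an integer. Let $f=\sum a_nq^n\in\Z[[q]]$ be a newform of weight $k$ with trivial character, and let $p$ be a prime not dividing its level. Then \cite[Proposition 3]{B1} gives
\begin{equation}\label{eq:beukers}
u_{mp^r}(f)-a_p\,u_{mp^{r-1}}(f)+p^{k-1}u_{mp^{r-2}}(f)\equiv0\pmod{p^r}.
\end{equation}
The argument works for any integral change of parameter, and makes no use of the modularity of $t$.

Au \cite{Au} has developed a general theory of holonomic sequences of this kind. In \cite[Section 1.4]{Au} he considers the newform
\begin{equation}\label{eq:f}
f=\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2=q-2q^2-3q^3+4q^4+6q^5+\cdots\in S_4(\Gamma_0(6)),
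\end{equation}
and conjectures from numerical evidence that \eqref{eq:beukers} holds modulo $p^{2r}$ for $p\ge5$ and $r\ge2$. We prove this, together with the case $r=1$.

\begin{theorem}\label{thm:1}
Let $t$ and $f$ be given by \eqref{eq:t} and \eqref{eq:f}. For all primes $p\ge5$ and all integers $m,r\ge1$,
$$u_{mp^r}(f)-a_p\,u_{mp^{r-1}}(f)+p^3u_{mp^{r-2}}(f)\equiv0\pmod{p^{2r}}.$$
\end{theorem}

\begin{remark}
This sequence has the generating function
$$\frac{t}{\sqrt{1-34t+t^2}}\sum_{n\ge0}A_nt^n=t+22t^2+591t^3+17108t^4+514781t^5+\cdots.$$
Since $u_5(f)-a_5=5^2\cdot20591$, the theorem is false with $p^{2r+1}$ in place of $p^{2r}$.
\end{remark}

Our method also applies to the non-congruence subgroups studied by Atkin and Swinnerton-Dyer \cite{ASD}. The Fermat curve of degree $d$ is uniformized by such a group whenever $d\nmid8$ \cite{PS}, and we obtain the following infinite family.

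\begin{theorem}\label{thm:2}
Let $d$ be a positive even integer and $a\in\frac1d\Z$, with $\frac12<a<1$. Define $c(\nu)$ for $\nu\in\Q$ by
$$\sum_\nu c(\nu)\lambda^\nu=\lambda^a(1-\lambda)^{1-2a}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;\lambda\right)^2.$$
For every prime $p\equiv1\pmod{2d}$ there are $\alpha_p\in\Z_p$ and $\beta_p\in\Z_p^\times$ such that
$$c(\nu p^r)-\alpha_p\,c(\nu p^{r-1})+\beta_p\,p^3c(\nu p^{r-2})\equiv0\pmod{p^{2r}}$$
for all $\nu\in a+\Z_{\ge0}$ and all $r\ge1$.
\end{theorem}

Stienstra and Beukers \cite{SB} were among the first to notice that congruences like \eqref{eq:beukers} can hold to twice the expected precision. Results of this type were proved by Coster and Van Hamme \cite{CvH} for Legendre polynomials at CM points, and by Ahlgren and Ono \cite{AO} for $A_{(p-1)/2}$ modulo $p^2$. A recent example is due to Zheng \cite{Zh}. Shvets \cite{Sh} uses Hecke operators and the Fricke involution to prove two-term supercongruences, and Beukers and Vlasenko \cite{BV} obtain supercongruences for expansions of rational functions from Frobenius structures. For expansions in $q$, the general result is Scholl's congruence modulo $p^{(k-1)r}$ \cite{Sch}, which has been extended to meromorphic forms in \cite{ALS,Bo}. Our proof uses Scholl's de Rham cohomology, twisted by an infinitesimal power of $t$. The idea of varying such an exponent $p$-adically is due to Dwork \cite{Dw}.

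Section \ref{sec:2} states two general results. Theorem \ref{thm:3} describes the error term in \eqref{eq:beukers} modulo $p^{2r}$, and Theorem \ref{thm:4} recovers Scholl's modulus for an arbitrary modular unit. There we also deduce Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{sec:3} constructs the twisted cohomology, and Section \ref{sec:4} relates it to constant terms and proves Theorem \ref{thm:4}. Section \ref{sec:5} proves Theorem \ref{thm:3} and gives a criterion for the error term to vanish.

\section{Modular units, the error term and the proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:2}

Let $\Gamma\subset\SL_2(\Z)$ be a torsion-free subgroup of finite index whose cusps are regular, and let $k\ge3$. We call a prime $p>k$ \emph{good} if it divides no cusp width and the following holds for some embedding $\Z_p\to\C$. The modular curve and its cusps come from a smooth proper curve $X$ over $\Z_p$ and a divisor $Z$ \'etale over $\Z_p$. The universal elliptic curve comes from a semistable elliptic curve $\cE$ over $X$, smooth exactly over $Y=X\setminus Z$. The cusp $\infty$ is a $\Z_p$-point along which $\cE$ is a Tate curve.

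For such $p$ there is a formal parameter $x$ at $\infty$ which is a constant multiple of $e^{2\pi i\tau/\mu}$, where $\mu$ is the width of $\infty$. For $\Gamma_1(N)$ with $N\ge5$, every $p>k$ not dividing $N$ is good, and $x=q$. For general $\Gamma$, almost all primes that split completely in a suitable number field are good.

Fix a good prime. Let $\omega$ be the Hodge bundle, put $\Omega=\Omega^1_X(\log Z)$, and let
$$M_k=H^0(X,\omega^{k-2}\otimes\Omega),\qquad S_k=H^0(X,\omega^{k-2}\otimes\Omega^1_X)$$
be the $\Z_p$-modules of modular forms and cusp forms. At $\infty$ we write $f=f(x)\,\omega_{\rm can}^{k-2}\,dx/x$. Fix a \emph{modular unit}, that is, a non-constant $t\in\mathcal O(Y)^\times$. As before, $u_n(f)$ is the constant term of $t^{-n}f(x)$. All congruences are taken in $\Z_p$, so for $n=mp^r$ a congruence modulo $n^2$ implies one modulo $p^{2r}$. We use the operators
$$D=x\frac{d}{dx},\qquad U\Big(\sum c_jx^j\Big)=\sum c_{pj}x^j.$$

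Let $\cH$ be the $(k-2)$-th symmetric power of the first logarithmic de Rham cohomology of $\cE/X$. Its parabolic cohomology $P$, recalled in Section \ref{sec:3}, is a free $\Z_p$-module with a Frobenius endomorphism $\Phi$. It contains $S_k$, and $P/S_k$ is dual to $S_k$. We consider cusp forms $f$ satisfying a relation
\begin{equation}\label{eq:rel}
p^{k-1}f=\sum_{i\ge1}b_i\,\Phi^if\quad\text{in }P,
\end{equation}
where the sum is finite and $b_i\in\Z_p$. The corresponding error term is
$$E_n=u_n(f)-\sum_{i\ge1}b_i\,p^{(i-1)(k-1)}u_{n/p^i}(f).$$
For a newform of level $N$ with trivial character, the Eichler--Shimura relation reads $(\Phi^2-a_p\Phi+p^{k-1})f=0$ \cite{Sch,Sch2}. So \eqref{eq:rel} holds with $b_1=a_p$ and $b_2=-1$, and $E_{mp^r}$ is the left side of \eqref{eq:beukers}.

A \emph{symmetry group} is a finite group $G$ of order prime to $p$ that acts on $(X,Z,\cH)$, respects the Hodge filtration, the connection and the Frobenius structure of $\cH$, and satisfies
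$$\gamma^*t=\zeta_\gamma\,t^{\eps(\gamma)}\qquad(\gamma\in G),$$
with $\zeta_\gamma$ a root of unity in $\Z_p$ and $\eps(\gamma)=\pm1$. Then $\eps$ is a character of $G$. The trivial group is allowed. A superscript $\chi$ denotes the eigenspace of a character $\chi:G\to\Z_p^\times$.

\begin{theorem}\label{thm:3}
Let $G$ be a symmetry group and let $f\in S_k^\chi$ satisfy \eqref{eq:rel}. Assume that $U$ is injective on $S_k^{\chi\eps}/p\subset\F_p[[x]]$.
\begin{itemize}
\item[(1)] There is a cusp form $g\in S_k^{\chi\eps}$ such that
$$E_n\equiv n\,u_n(g)\pmod{n^2}\qquad\text{for all }n\ge1.$$
In particular, if $S_k^{\chi\eps}=0$, then $E_n\equiv0\pmod{n^2}$.
\item[(2)] Suppose that $t$ has a simple zero at $\infty$ and $g\ne0$. Then there is a constant $c$ such that $v_p(E_n)=v_p(n)+c$ for some integers $n$ with $v_p(n)$ arbitrarily large.
\end{itemize}
\end{theorem}

The hypothesis on $U$ says that $p$ is ordinary for $S_k^{\chi\eps}$. It is empty when this space is zero, and then no ordinarity is required of $f$. The next result needs neither symmetry nor ordinarity.

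\begin{theorem}\label{thm:4}
Let $Q(T)=\det(1-p^{k-1}\Phi^{-1}T\mid P\otimes\Q)$. Let $1\le e\le k-1$, and write $Q(T)Q(pT)\cdots Q(p^{e-1}T)=\sum_iB_iT^i$. There is a constant $c$ such that
$$\sum_iB_i\,u_{n/p^i}(f)\in p^{-c}n^e\,\Z_p\qquad\text{for all }f\in S_k\text{ and }n\ge1.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\Gamma=\Gamma_1(6)$ and $k=4$, with the model classifying embeddings $\mu_6\hookrightarrow\cE$. Every $p\ge5$ is good. The function $t$ is a unit on $Y$, because it has no zeros or poles in the upper half plane and $t^{\pm1}\in\Z((q))$.

The Atkin--Lehner involution $W_2$ is defined over $\Z[1/6]$ and comes with an isogeny $\cE\to W_2^*\cE$ of degree $2$. Applying this isogeny twice gives multiplication by $\pm2$, which acts on $\cH$ by $4$. So one half of the induced map is an involution of $\cH$ covering $W_2$, and it respects all the structures on $\cH$.

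Put $\Delta_j=j^6\eta(j\tau)^{24}$. Then $t^2=\Delta_1\Delta_6/(\Delta_2\Delta_3)$, and $W_2$ interchanges $\Delta_1$ with $\Delta_2$ and $\Delta_3$ with $\Delta_6$. Hence $W_2^*t=\pm t^{-1}$, and $G=\{1,W_2\}$ is a symmetry group with $\eps\ne1$. The module $S_4$ has rank one. Thus $f$ lies in some $S_4^\chi$ and $S_4^{\chi\eps}=0$, so Theorem \ref{thm:3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $X$ be the curve $t^d+y^d=1$, put $\lambda=t^d$, and let $\cE$ be the pullback of the Legendre curve $v^2=u(u-1)(u-\lambda)$. Since $d$ is even, $\cE$ is semistable, and all cusps have width $2d$. Take the cusp $(t,y)=(0,1)$ as $\infty$, and $k=4$. Every $p\equiv1\pmod{2d}$ is good.

Choose $\zeta\in\Z_p$ with $\zeta^d=-1$. Let $G$ be the group of order $2d^2$ generated by $\mu_d\times\mu_d$ and $\iota(t,y)=(1/t,\zeta y/t)$. The Legendre curves with parameters $\lambda$ and $1/\lambda$ are isomorphic once $\sqrt\lambda=t^{d/2}$ is adjoined. So every element of $G$ lifts to $\cE$, uniquely up to sign. The sign acts trivially on $\cH$, and therefore $G$ is a symmetry group for $t$, with $\eps(\iota)=-1$. Put
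$$\theta=\Big(\frac{du}{v}\Big)^{2}\frac{d\lambda}{\lambda(1-\lambda)},\qquad f=\lambda^a(1-\lambda)^{2-2a}\,\theta,$$
where fractional powers of $\lambda$ and $1-\lambda$ are read as powers of $t$ and $y$. Measured on the $\lambda$-line, the orders of $f$ at $0,1,\infty$ are $a$, $2-2a$, $a$. They all lie in $(0,1)$. Hence $f$ spans its $(\mu_d\times\mu_d)$-eigenspace in $S_4$, and $\iota$ preserves this line. So $f\in S_4^\chi$ for some $\chi$, and $S_4^{\chi\eps}=0$.

The eigenspace of the inverse character of $\mu_d\times\mu_d$ is spanned by $\lambda^{1-a}(1-\lambda)^{2a-1}\theta$ and $\lambda^{2-a}(1-\lambda)^{2a-1}\theta$. The map $\iota$ interchanges the lines spanned by these two forms. So $S_4^{\chi^{-1}}$ has rank one, and $P^\chi$ has rank two. By Lemma \ref{lem:modp}(3) below, $\det(\Phi\mid P^\chi)$ is $p^3$ times a unit. The Cayley--Hamilton theorem gives \eqref{eq:rel} with two terms and with $b_2$ a unit.

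At $\infty$, the ratio of $du/v$ to $\omega_{\rm can}$ is a unit of $\Z_p[[t]]$ which satisfies Legendre's differential equation. It is therefore a unit of $\Z_p$ times ${}_2F_1(\frac12,\frac12;1;\lambda)$. It follows that $u_n(f)$ is a fixed unit times $c(n/d)$. Now apply Theorem \ref{thm:3} with $n=d\nu p^r$.
\end{proof}

\section{Twisted de Rham cohomology and Frobenius}\label{sec:3}

Put $w=k-2\ge1$. The bundle $\cH$ has a Hodge filtration $\cH=F^0\supset\cdots\supset F^w=\omega^w$ with $\cH/F^1=\omega^{-w}$. Its connection $\nabla:\cH\to\cH\otimes\Omega$ maps $F^i$ into $F^{i-1}\otimes\Omega$. A \emph{Frobenius lift} on an affine open of the $p$-adic completion of $X$ is a lift $\sigma$ of the $p$-th power map with $\sigma^*Z=pZ$. We use the following standard properties of the logarithmic $F$-crystal $\cH$; see \cite[Sections 2 and 3]{Sch}, \cite{Fa} and \cite[Appendices 1 and 2]{Ka}.

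\begin{itemize}
\item[(F1)] Each Frobenius lift $\sigma$ gives a $\sigma$-linear endomorphism $\Phi_\sigma$ of $\cH$ with $\Phi_\sigma F^i\subset p^i\cH$. It commutes with $\nabla$ when extended to $\cH\otimes\Omega$ as $\Phi_\sigma\otimes\sigma^*$, and this extension is divisible by $p$. Modulo $p$, the map $\Phi_\sigma$ identifies the Frobenius pullback of $\cH/F^1$, with its canonical connection, with a line subbundle of $\cH/p$.
\item[(F2)] If $z$ is an \'etale coordinate on an open subset of $Y$ and $\sigma,\sigma'$ are two lifts, then
$$\Phi_{\sigma'}=\sum_{j\ge0}\frac{(\sigma'z-\sigma z)^j}{j!}\,\Phi_\sigma\circ\nabla_{\partial/\partial z}^{\,j}.$$
\item[(F3)] Over $\Z_p[[x]]$ there is a basis $v_0=\omega_{\rm can}^w,v_1,\dots,v_w$ of $\cH$ with $\nabla v_i=\mu(w-i)v_{i+1}\,dx/x$. Let $\ell$ take the coefficient of $v_0$. Then $\ell\circ\nabla=d\circ\ell$, and $\ell\circ\Phi_\sigma=p^w\sigma^*\circ\ell$ for every $\sigma$. After an unramified extension of $\Z_p$, the connection has the same form at every cusp.
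\end{itemize}
The Kodaira--Spencer map $\omega^2\to\Omega$ is an isomorphism, since it is one on the generic fibre and along $\infty$.

Let $1\le e\le k-1$ and $R_e=\Z_p[s]/(s^e)$. We give $\cH_e=\cH\otimes R_e$ the connection
$$\nabla_s=\nabla-s\,\frac{dt}{t},$$
which amounts to multiplying sections by $t^{-s}$. For a Frobenius lift $\sigma$, the function $L_\sigma=p^{-1}\log(t^p/\sigma t)$ is integral and regular, also at the cusps. For a section $v$ of $\cH$ or $\cH\otimes\Omega$, define
\begin{equation}\label{eq:phi}
\Phi_\sigma(s^jv)=p^{-j}s^j\exp(sL_\sigma)\,\Phi_\sigma v,
\end{equation}
where $\Phi_\sigma v$ on the right is the map in (F1). The exponential is integral because $e<p$. This formula results from applying $\sigma$ to $t^{-s}$ and replacing $s$ by $s/p$. It therefore commutes with $\nabla_s$ and satisfies (F2) for $\nabla_s$. In other words, $\cH_e\otimes\Q$ is the tensor product of $\cH$ with the pullback by $t$ of the truncated logarithm $F$-isocrystal (see \cite{Ba}).

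Let $H(e)$ be the first hypercohomology of $\nabla_s:\cH_e\to\cH_e\otimes\Omega$. To compute it, cover the completion of $X$ by two affine opens. We take $V_2$ to be the completion of $Y$, and $V_1$ to be a neighbourhood of the cusps so small that $V_1\cap V_2$ has an \'etale coordinate $z$. A cocycle is a triple $(\alpha_1,\alpha_2,v)$, where $\alpha_i$ is a section of $\cH_e\otimes\Omega$ on $V_i$, $v$ is a section of $\cH_e$ on $V_1\cap V_2$, and $\alpha_2-\alpha_1=\nabla_sv$. We call $\alpha_1,\alpha_2$ its \emph{form parts}. The coboundaries are the triples $(\nabla_s\xi_1,\nabla_s\xi_2,\xi_2-\xi_1)$. A form $f\in M_k$ gives the cocycle $(f,f,0)$.

Choose Frobenius lifts $\sigma_i$ on $V_i$, and put $\delta=\sigma_2z-\sigma_1z$. Frobenius acts on cocycles by
\begin{equation}\label{eq:cech}
\begin{gathered}
\Phi(\alpha_1,\alpha_2,v)=\big(\Phi_{\sigma_1}\alpha_1,\ \Phi_{\sigma_2}\alpha_2,\ \Phi_{\sigma_1}v+K(\alpha_2)\big),\\
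K(\xi\,dz)=\sum_{j\ge1}\frac{\delta^j}{j!}\,\Phi_{\sigma_1}\big(\nabla_{s,\partial/\partial z}^{\,j-1}\xi\big).
\end{gathered}
\end{equation}
As for any $F$-isocrystal, the induced endomorphism $\Phi$ of $H(e)\otimes\Q$ is independent of the cover and the lifts.

A symmetry group acts on $\cH_e$ through its action on $\cH$ and $s\mapsto\eps(\gamma)s$. This action commutes with $\nabla_s$. Since $\zeta_\gamma^p=\zeta_\gamma$, it carries \eqref{eq:phi} for one lift to \eqref{eq:phi} for the conjugate lift. Hence it commutes with $\Phi$ on cohomology.

Taking the residue of $\alpha_1$ along $Z$ defines a map from $H(e)$ to the cokernel $C(e)$ of the residue of $\nabla_s$ on $\cH_e|_Z$. Let $P(e)$ be its kernel, and put $H=H(1)$ and $P=P(1)$. A class lies in $P(e)$ exactly when it has a cocycle whose form parts have no poles. So $\Phi$ preserves $P(e)\otimes\Q$.

\begin{lemma}\label{lem:coh}
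\begin{itemize}
\item[(1)] The de Rham complexes of $\cH$ and $\cH/p$ have hypercohomology only in degree one. There are exact sequences of free $\Z_p$-modules, compatible with reduction modulo $p$,
$$0\to M_k\to H\to H^1(X,\omega^{-w})\to0,\qquad 0\to S_k\to P\to H^1(X,\omega^{-w})\to0.$$
\item[(2)] The $R_e$-module $H(e)$ is free, $P(e)$ is a direct summand of it, and $P(e)/sP(e)=P$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le i\le w$, the map $F^i/F^{i+1}\to(F^{i-1}/F^i)\otimes\Omega$ induced by $\nabla$ is $i$ times the Kodaira--Spencer isomorphism, and $i<p$. So the subcomplex $F^1\to\cH\otimes\Omega$ is quasi-isomorphic to $\omega^w\otimes\Omega$ in degree one. The quotient complex is $\omega^{-w}$ in degree zero. As $\deg\omega>0$, the groups $H^0(\omega^{-w})$, $H^1(\omega^w\otimes\Omega^1_X)$ and $H^1(\omega^w\otimes\Omega)$ vanish on both fibres. This proves the assertions about $H$. Filtering $\cH_e$ by powers of $s$, we see that $H(e)$ is free over $R_e$ with $H(e)/sH(e)=H$.

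Consider a cusp of width $\mu'$ at which $t$ has order $m$. By (F3), its contribution to $C(e)$ is generated, after an unramified extension, by $v_0,\dots,v_w$ subject to $\mu'(w-i)v_{i+1}=ms\,v_i$ for $0\le i\le w$. This is the cyclic module on $v_0$ with the relation $(ms)^{w+1}v_0=0$. It is free, because $e\le w+1$.

The map $M_k\to C(1)$ takes the constant terms at the cusps. Its kernel is $S_k$, and it is surjective since $H^1(\omega^w\otimes\Omega_X^1)=0$. This gives the sequence for $P$. By Nakayama's lemma, $H(e)\to C(e)$ is a surjection of free $R_e$-modules, and (2) follows.
\end{proof}

For $e=1$, the next lemma is the divisibility on which Scholl's congruences rest.

\begin{lemma}\label{lem:div}
Let $e\le2$ and $f\in S_k$. Then the cocycle $\Phi(f,f,0)$ is divisible by $p^{k-1}$.
\end{lemma}

\begin{proof}
For the form parts this follows from (F1). Write $f=\xi\,dz$ with $\xi\in F^w$. Then $\nabla_{s,\partial/\partial z}^{\,j-1}\xi$ lies in $F^{w-j+1}+sF^{w-j+2}$, where $F^i=\cH$ for $i\le0$. So the $j$-th term of $K(f)$ has valuation at least
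$$j-v_p(j!)+\max(w-j+1,\,-1).$$
For $j\le k$ this equals $k-1$, since $p>k$. For $j>k$ it is at least $k-1$, because $j-v_p(j!)$ equals $j$ when $j<p$, and is at least $p-1\ge k$ when $j\ge p$.
\end{proof}

We write $\varphi f$ for the cocycle $p^{1-k}\Phi(f,f,0)$, and also for its class in $P(e)$.

\section{Constant terms and the proof of Theorem \ref{thm:4}}\label{sec:4}

Let $c$ be a cocycle whose form part on $V_1$ is $\sum_{j<e}s^j\beta_j$. For $n\ge1$ put
$$W_n(c)=\sum_{j<e}n^j\Res_\infty\big(t^{-n}\ell(\beta_j)\big).$$
In particular $W_n(f,f,0)=u_n(f)$.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(1)] If $c$ has form part $\nabla_s\big(\sum_{j<e}s^j\xi_j\big)$ on $V_1$, then
$$W_n(c)=n^e\Res_\infty\Big(t^{-n}\ell(\xi_{e-1})\frac{dt}{t}\Big).$$
So $W_n$ induces a map $H(e)\to\Z_p/n^e$.
\item[(2)] If $c$ is integral and $p\mid n$, then $W_n(\Phi c)\equiv p^{k-1}W_{n/p}(c)\pmod{n^e}$.
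\item[(3)] If $e=2$, $f\in S_k$ and $p\mid n$, then $W_n(\varphi f)\equiv u_{n/p}(f)\pmod{n^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Integration by parts gives $\Res_\infty(t^{-n}\ell(\nabla\xi))=n\Res_\infty(t^{-n}\ell(\xi)\,dt/t)$. So the sum in (1) telescopes.

Write $\sigma=\sigma_1$ and $L=L_\sigma$. We have $\sigma x\in x^p(1+p\Z_p[[x]])$, and hence $\Res_\infty\circ\,\sigma^*=p\Res_\infty$. Also $(\sigma t)^{-n/p}=t^{-n}\exp(nL)$. Therefore
$$p^{k-1}W_{n/p}(c)=\sum_{j<e}p^{k-1-j}n^j\Res_\infty\big(t^{-n}\exp(nL)\cdot p^{-1}\sigma^*\ell(\beta_j)\big),$$
and the forms $p^{-1}\sigma^*\ell(\beta_j)$ are integral. By \eqref{eq:phi} and (F3), $W_n(\Phi c)$ is the same sum, except that in the $j$-th term the exponential series is cut off before degree $e-j$. The omitted tail is divisible by $n^{e-j}$, since $p\mid n$ and $e-j<p$. So the $j$-th terms differ by a multiple of $p^{k-1-j}n^e$. This proves (2). For $c=(f,f,0)$ only $j=0$ occurs, and dividing by $p^{k-1}$ gives (3).
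\end{proof}

Next we study Frobenius modulo $p$.

\begin{lemma}\label{lem:hor}
Let $\xi$ be a horizontal section of $\cH/p$ on $V_i$. Then $\ell(\xi)=0$, and $\xi=\Phi_{\sigma_i}\xi'$ for some section $\xi'$ of $\cH/p$ on $V_i$.
\end{lemma}

\begin{proof}
Write $\xi=\sum h_jv_j$ with $h_j\in\F_p((x))$. By (F3), $Dh_0=0$ and $Dh_{j+1}=-\mu(w-j)h_j$ for $j<w$. The kernel and the image of $D$ on $\F_p((x))$ meet only in $0$. By induction, $h_j=0$ for all $j<w$. In particular $\ell(\xi)=0$.

Thus all horizontal sections are proportional, so they lie in the line subbundle described in (F1). By Cartier descent, the horizontal sections of the Frobenius pullback of $\cH/F^1$ come from sections of $\cH/F^1$.
\end{proof}

\begin{lemma}\label{lem:modp}
Let $\psi:G\to\Z_p^\times$ be a character of a symmetry group. Put $\overline P=P^\psi/p$ and $\overline S=S_k^\psi/p$.
\begin{itemize}
\item[(1)] The kernel of $\Phi$ on $\overline P$ is $\overline S$.
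\item[(2)] There is a linear map $\kappa:\overline P\to\F_p[[x]]$ which vanishes on $\Phi\overline P$ and satisfies $\kappa(g)=Ug$ and $\kappa(\varphi g)=g$ for $g\in\overline S$.
\item[(3)] We have $P^\psi=\Phi P^\psi+\varphi S_k^\psi$ and $v_p\big(\det(\Phi\mid P^\psi)\big)=(k-1)\rank S_k^\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:div}, $\Phi$ kills $\overline S$. For $e=1$, formula \eqref{eq:cech} reduces modulo $p$ to
$$\Phi(\alpha_1,\alpha_2,v)=(0,0,\Phi_{\sigma_1}v).$$
Suppose that this is a coboundary. By Lemma \ref{lem:hor} there are sections $\xi_i'$ on $V_i$ with $\Phi_{\sigma_1}(v-\xi_2'+\xi_1')=0$, that is, $v-\xi_2'+\xi_1'\in F^1$. So the class maps to zero in $H^1(X,\omega^{-w})/p$. By Lemma \ref{lem:coh} it lies in $\overline S$. This proves (1).

Write $\ell(\alpha_1)=h\,dx/x$, and let $\kappa$ send the class to $Uh$. This is well defined because $UD=0$ modulo $p$. Clearly $\kappa(\Phi\overline P)=0$ and $\kappa(g)=Ug$. Write $\sigma_1x=x^p\exp(ph_0)$ with $h_0\in\Z_p[[x]]$. For the cocycle $\varphi g$ we have $h\equiv g(x^p)(1+Dh_0)$, so $\kappa(\varphi g)=g$. This proves (2).

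By (2), $\varphi$ is injective on $\overline S$ and $\varphi\overline S\cap\Phi\overline P=0$. By (1) and a count of dimensions, $\overline P=\Phi\overline P\oplus\varphi\overline S$. So applying $\varphi$ to a basis of $S_k^\psi$, and $\Phi$ to a basis of a complement, gives a basis of $P^\psi$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
By Lemma \ref{lem:modp}(3) for the trivial group, $\Phi$ is invertible on $P\otimes\Q$ and $p^{k-1}\Phi^{-1}$ preserves $P$. In particular $Q\in\Z_p[T]$. The space $P(e)\otimes\Q$ is filtered with graded pieces $s^jP\otimes\Q$ for $j<e$, and Frobenius acts on the $j$-th piece as $p^{-j}\Phi$. Let $\Psi=p^{k-1}\Phi^{-1}$ on $P(e)\otimes\Q$, and let $M$ be the dimension of this space. Then $\det(1-\Psi T)=\sum B_iT^i$, and so $\sum_iB_i\Psi^{M-i}=0$.

By linearity it is enough to treat a single $f$. By enlarging $c$ we may assume $p^M\mid n$. Choose cocycles, with bounded denominators, for the classes $\Psi^jf$ with $0\le j\le M$. Parts (1) and (2) of Lemma \ref{lem:W}, applied $M-i$ times, give
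$$u_{n/p^i}(f)=W_{n/p^M}(\Psi^{M-i}f)+O(n^e).$$
The implied $p$-adic constant depends only on the denominators of finitely many cochains. Multiply by $B_i$, sum over $i$, and apply Lemma \ref{lem:W}(1) once more.
\end{proof}

\section{The unit root part and the proof of Theorem \ref{thm:3}}\label{sec:5}

We now take $e=2$ and assume the hypotheses of Theorem \ref{thm:3}. Since $G$ acts on $s$ through $\eps$, Lemma \ref{lem:coh} gives an exact sequence
\begin{equation}\label{eq:ext}
0\to sP^{\chi\eps}\to P(2)^\chi\to P^\chi\to0.
\end{equation}
Let $P^{\rm u}=\bigcap_j\Phi^jP^{\chi\eps}$ be the unit root part of $P^{\chi\eps}$. By Lemma \ref{lem:modp}(1),(2) and the injectivity of $U$, the kernel and the image of $\Phi$ on $P^{\chi\eps}/p$ meet only in $0$. So $P^{\rm u}$ reduces to this image, and
\begin{equation}\label{eq:split}
P^{\chi\eps}=S_k^{\chi\eps}\oplus P^{\rm u}.
\end{equation}

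Let $\rho\in P^{\rm u}$. For every $j\ge1$, it has a cocycle $c_\rho$ which is $\Phi^j$ of an integral cocycle. The form parts of $c_\rho$ are divisible by $p$. By (F3), applying $\ell$ to its form part on $V_1$ gives a multiple of $p^{j(k-1)}$. So for any given $n$ we can arrange that
\begin{equation}\label{eq:unit}
W_n(sc_\rho)\equiv0\pmod{pn^2}.
\end{equation}
Hence $W_n$ is well defined modulo $n^2$ on the quotient $\Lambda=P(2)^\chi/sP^{\rm u}$. By \eqref{eq:ext} and \eqref{eq:split}, this quotient is torsion-free and sits in an exact sequence
\begin{equation}\label{eq:lambda}
0\to sS_k^{\chi\eps}\to\Lambda\to P^\chi\to0.
\end{equation}
Frobenius acts on $\Lambda\otimes\Q$. The next proposition shows that the denominator $p$ in \eqref{eq:phi} costs no precision.

\begin{proposition}\label{prop:key}
The map $\Phi$ preserves $\Lambda$. For $b\in\Lambda$ and $p\mid n$,
$$W_n(\Phi b)\equiv p^{k-1}W_{n/p}(b)\pmod{n^2}.$$
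\end{proposition}

The right side is well defined modulo $n^2$ because $k\ge3$.

\begin{proof}
Lift $b$ to $P(2)^\chi$ and represent it by an integral cocycle $c$. By (F1), \eqref{eq:phi} and \eqref{eq:cech}, the form parts of $\Phi c$ are integral, and its third entry lies in $\cH+p^{-1}s\cH$. So $p\Phi b$ lies in $P(2)^\chi$, and its image in $P^\chi$ is divisible by $p$. By \eqref{eq:ext} and \eqref{eq:split},
$$p\Phi b=pb'+s\rho+sg,\qquad b'\in P(2)^\chi,\quad\rho\in P^{\rm u},\quad g\in S_k^{\chi\eps}.$$
Let $c'$ be an integral cocycle for $b'$, and choose $c_\rho$ as in \eqref{eq:unit}. Then
\begin{equation}\label{eq:cob}
p\Phi c-pc'-sc_\rho-s(g,g,0)
\end{equation}
is the coboundary of an integral cochain $\xi+s\xi'$. Modulo $(p,s)$ the cocycle \eqref{eq:cob} vanishes, so $\xi$ reduces to a global horizontal section of $\cH/p$. By Lemma \ref{lem:coh}(1), $\xi\equiv0\pmod p$. The coefficient of $s$ in the form part on $V_1$ now gives
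\begin{equation}\label{eq:exact}
\nabla\xi'\equiv-g\pmod p.
\end{equation}
Thus $g(x)\equiv-D\ell(\xi')$, and so $Ug\equiv0\pmod p$. By hypothesis $g$ is divisible by $p$.

We may therefore absorb $sg$ into $pb'$, and repeat the construction with $g=0$. Then $\Phi b=b'$ in $\Lambda\otimes\Q$, which proves the first assertion. Moreover \eqref{eq:exact} now says that $\xi'$ is horizontal modulo $p$ on $V_1$. By Lemma \ref{lem:hor}, $\ell(\xi')\equiv0\pmod p$. By Lemma \ref{lem:W}(1), the value of $W_n$ on \eqref{eq:cob} is then divisible by $pn^2$. Using \eqref{eq:unit} and dividing by $p$, we get $W_n(c')\equiv W_n(\Phi c)\pmod{n^2}$. Lemma \ref{lem:W}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The cocycles $(f,f,0)$ and $\varphi f$ define elements of $\Lambda$. We claim that for all $i,n\ge1$,
$$W_n(\Phi^{i-1}\varphi f)\equiv p^{(i-1)(k-1)}u_{n/p^i}(f)\pmod{n^2}.$$
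If $p\nmid n$ there is nothing to prove. If $p\mid n$, the case $i=1$ is Lemma \ref{lem:W}(3). The inductive step follows from Proposition \ref{prop:key}, since $n^2$ divides $p^{k-1}(n/p)^2$.

By \eqref{eq:rel}, the element $f-\sum_ib_i\Phi^{i-1}\varphi f$ of $\Lambda$ maps to zero in $P^\chi$. By \eqref{eq:lambda} it equals $sg$ for some $g\in S_k^{\chi\eps}$. Applying $W_n$ gives $E_n\equiv n\,u_n(g)\pmod{n^2}$. This proves (1).

For (2), use Lemma \ref{lem:modp}(2) with $\psi=\chi\eps$. By \eqref{eq:split},
$$U\overline S=\kappa(\overline P)\supset\kappa(\varphi\overline S)=\overline S,$$
so $U$ is a bijection of $\overline S$. Write $g=p^cg_0$ with $g_0\not\equiv0\pmod p$, and let $r>c$. The reduction of $U^rg_0$ is a nonzero cusp form. Let $m\ge1$ be its order of vanishing at $\infty$. Since $t(x)^p\equiv t(x^p)$ and $t$ has a simple zero,
$$u_{mp^r}(g_0)\equiv u_m(U^rg_0)\not\equiv0\pmod p.$$
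For $n=mp^r$, part (1) now gives $v_p(E_n)=v_p(n)+c$.
\end{proof}

For newforms and eta quotients, the vanishing of $g$ can be read from $q$-expansions.

\begin{proposition}\label{prop:crit}
Let $\Gamma=\Gamma_1(N)$ with $N\ge5$, let $p>k$ be a prime not dividing $N$, and assume that $U$ is injective on $S_k/p$. Let $f\in S_k$ be a newform with trivial character, and let the modular unit $t=\prod_{j\mid N}\eta(j\tau)^{r_j}$ have a simple zero at $\infty$. Put $L=p^{-1}\log\big(t(q)^p/t(q^p)\big)$. Then \eqref{eq:beukers} holds modulo $p^{2r}$ for all $m,r\ge1$ if and only if $U^r(fL)\to0$ $p$-adically as $r\to\infty$.
\end{proposition}

\begin{proof}
Let $g$ be given by Theorem \ref{thm:3} for the trivial group. By that theorem, the first condition is equivalent to $g=0$. We have
$$L=-\sum_{j\mid N}r_j\sum_{m\ge1}\Big(\sum_{i\mid m,\ p\nmid i}\frac1i\Big)q^{jm},$$
so $UL=L$. Let $V$ be the operator $q\mapsto q^p$, so that $Uf=a_pf-p^{k-1}Vf$. For $p\mid n$ and any $h\in\Z_p[[q]]$,
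\begin{equation}\label{eq:step}
u_n(h)=u_{n/p}\big(U(h\exp(-nL))\big).
\end{equation}
Let $p^2\mid n$. Applying \eqref{eq:step} to $u_n(f)$, $u_n(fL)$ and $u_{n/p}(Vf)$, we find
$$E_n\equiv-n\,u_n(fL)+p^{k-2}n\,u_{n/p^2}(fL)\pmod{n^2}.$$
Again by \eqref{eq:step}, $u_{n/p^2}(fL)\equiv u_n(V^2(fL))\pmod{n/p}$. So the series $h=g+fL-p^{k-2}V^2(fL)$ satisfies $u_n(h)\equiv0\pmod n$ whenever $p^2\mid n$. Then $ph\,dq/q$ has a primitive in $\Z_p[[t]]=\Z_p[[q]]$, and hence
$$U^rh=U^rg+U^r(fL)-p^{k-2}U^{r-2}(fL)\longrightarrow0.$$
As $k\ge3$, it follows that $U^r(fL)\to0$ if and only if $U^rg\to0$. The latter is equivalent to $g=0$, because $U$ is a bijection of $S_k/p$.
\end{proof}

\section{Future work}

In Theorems \ref{thm:1} and \ref{thm:2} the form $g$ vanishes because of a symmetry that inverts $t$. We do not know whether $g$ can vanish at almost all ordinary primes when no such symmetry exists. It would also be interesting to describe the error term at primes where $S_k^{\chi\eps}$ is nonzero and not ordinary, and to find the best constant $c$ in Theorem \ref{thm:4}.

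\end{document}
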